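\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mcn}{\mathcal{N}}

\title{Stability of gravity-scalar systems for warped compactifications without branes or singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that bulk scalars minimally coupled to gravity can support a stable Randall-Sundrum hierarchy on a smooth closed space, with no branes, orbifold planes, fluxes or singularities. This is impossible in five dimensions, where domain-wall soft-wall models end on naked singularities. In six dimensions three canonical scalars are enough. We give the metric in closed form for any size of hierarchy, and prove that every linearised mode other than the 4D graviton has a positive mass squared. The proof extends the fake supergravity approach to two extra dimensions. It yields a criterion that excludes both tachyons and zero modes and assumes neither parity nor any isometry. Reduced on a circle, our solutions are domain-wall soft-wall models in which both singularities are resolved.
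\end{abstract}

\section{Introduction}

The Randall-Sundrum (RS) model~\cite{RS} obtains the electroweak hierarchy from a warped extra dimension between two branes, whose separation can be fixed by the Goldberger-Wise mechanism~\cite{GW}. Soft-wall models trade the infrared brane for a singularity~\cite{CGQ}. George~\cite{G10}, reporting work with Aybat~\cite{AG}, traded the other brane for a domain wall, in order to compactify with bulk scalars alone. He showed that backgrounds generated by a superpotential~\cite{DFGK,FNSS} have no tachyons, and that they have no spin-0 zero modes on an orbifold where all scalars are odd.

Two ingredients of that construction lie outside smooth field theory. One is the orbifold plane, without which a zero mode survives in the two-scalar models examined in~\cite{G11}. The other is the naked singularity, which admits unitary boundary conditions~\cite{GP} but where the curvature diverges. One cannot remove both in five dimensions. On a circle, the equation $\sigma''\propto\sum_i\phi_i'^2$ makes the warp factor and the scalars constant~\cite{GKL}, and the radius is then massless.

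Six dimensions allow more. A sigma model can compactify two dimensions on a smooth sphere~\cite{OP,GZ}, but that solution is unwarped and its radius is free. A magnetic flux can fix the radius of an unwarped sphere~\cite{RSS}. A global vortex produces a smooth warped throat of infinite length~\cite{Gregory,CM}. Models built on the AdS soliton~\cite{HM} have a smooth infrared end, but need a 4-brane in the ultraviolet~\cite{CN,LMW}; their stability was studied in~\cite{BCCF}. We know of no earlier model of gravity and scalars that is at once smooth, compact, strongly warped and shown to be stable. Our aim is to prove the following.

\begin{quote}\itshape
For every ratio greater than one, there is a smooth bounded potential for three canonical scalars such that 6D gravity has a smooth warped solution $\mathbb{R}^{1,3}\times S^2$ whose largest and smallest warp factors are in that ratio. The 4D graviton is its only massless mode. All other modes satisfy $m^2\ge m_0^2$ for some $m_0>0$.
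\end{quote}

As in~\cite{G10}, stability means classical stability against linearised modes, and the potential is constructed together with the solution. In particular, it includes the usual tuning of the 4D cosmological constant.

\section{Warped Background Configuration}

We consider $N$ dimensionless scalars $\Phi=(\Phi_1,\dots,\Phi_N)$ with the action
\begin{equation}
\mathcal{S}=\frac{M^4}{2}\int d^4x\,d^2y\,\sqrt{-G}\,
\Big[R-G^{PQ}\partial_P\Phi\cdot\partial_Q\Phi-2V(\Phi)\Big].
\end{equation}
Einstein's equations are $R_{PQ}=\partial_P\Phi\cdot\partial_Q\Phi+\frac12VG_{PQ}$. The background is
\begin{equation}
ds^2=e^{-2\sigma(y)}\big(\eta_{\mu\nu}dx^\mu dx^\nu+\gamma\big),\qquad \Phi=\phi(y),
\end{equation}
where $\gamma$ is a smooth metric on $S^2$ with Gauss curvature $K$. Unless stated otherwise, derivatives, norms and integrals are taken with $\gamma$, and indices $a,b,c$ refer to an oriented orthonormal frame of $\gamma$. We write
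\begin{equation}
\sigma_a=\nabla_a\sigma,\qquad
S_{ab}=\nabla_a\nabla_b\sigma+\sigma_a\sigma_b,\qquad
H_{ab}=\nabla_a\phi\cdot\nabla_b\phi .
\end{equation}
A 6D metric $G=e^{-2\sigma}\hat G$ has Ricci tensor
\begin{equation}\label{conf}
R_{PQ}=\hat R_{PQ}+4e^{-\sigma}\hat\nabla_P\hat\nabla_Qe^{\sigma}
+\big(\hat\nabla^2\sigma-4|\hat\nabla\sigma|^2\big)\hat G_{PQ},
\end{equation}
so the background equations are
\begin{align}
H_{ab}&=K\delta_{ab}+4S_{ab},\label{bg1}\\
V(\phi)&=V_0\equiv2e^{2\sigma}\big(\tr S-5|\nabla\sigma|^2\big),\label{bg2}\\
V_i(\phi)&=e^{2\sigma}\big(\nabla^2\phi_i-4\sigma_a\nabla_a\phi_i\big),\label{bg3}
\end{align}
with $V_i=\partial V/\partial\Phi_i$.

These can be solved starting from the geometry. Choose $(\gamma,\sigma)$ so that the right side of~\eqref{bg1} is positive definite, and let $\phi$ embed $S^2$ in $\mathbb{R}^N$ with this induced metric. Such an embedding exists for some $N$ by Nash's theorem~\cite{Nash}, and we shall construct it with $N=3$ in our examples.

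Call the embedded surface $\Sigma$, and let $\Pi_{ab}$ be the part of $\nabla_a\nabla_b\phi$ normal to it. Each point near $\Sigma$ is uniquely $\phi(y)+\nu$, with $\nu$ normal to $\Sigma$ at $\phi(y)$. There we define
\begin{equation}\label{pot}
V\big(\phi(y)+\nu\big)=V_0(y)+e^{2\sigma}\,\Pi_{aa}\cdot\nu+\tfrac12\mu^2|\nu|^2,
\end{equation}
with $\mu$ a constant, and we extend $V$ to a smooth bounded function on $\mathbb{R}^N$. Equations~\eqref{bg1} and~\eqref{bg2}, and the normal part of~\eqref{bg3}, hold by construction. The tangential part of~\eqref{bg3} is
\[
e^{-2\sigma}\nabla_aV_0=\nabla_bH_{ab}-\tfrac12\nabla_a\tr H-4H_{ab}\sigma_b .
\]
It holds because both sides equal $2\nabla_a\tr S+4\sigma_a\tr S-20S_{ab}\sigma_b$. The question is which of these backgrounds are stable.

\section{Perturbations}

A mode is a solution of the linearised equations, not pure gauge, that is built from smooth profiles on $S^2$ and a 4D plane wave of spin 2, 1 or 0 with $\Box=m^2$. The three sectors decouple. We do not assume in advance that $m^2$ is real.

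We shall twice use the estimate
\begin{equation}\label{ell}
\|v\|+\|\nabla v\|\le\text{const}\,\Big(\|\nabla_a(e^{-4\sigma}v_a)\|+\|\curl v\|\Big)
\end{equation}
for vector fields on $S^2$, where $\|\cdot\|$ is the $L^2$ norm and $\curl v=\epsilon_{ab}\nabla_av_b$. It holds because the operator on the right is elliptic and has no kernel. Indeed, a curl-free field on $S^2$ is a gradient $\nabla\chi$, and $\nabla_a(e^{-4\sigma}\nabla_a\chi)=0$ makes $\chi$ constant.

\subsection{Spin-2 Perturbations}

Replace $\eta_{\mu\nu}$ by $\eta_{\mu\nu}+\psi(y)h_{\mu\nu}(x)$, with $h_{\mu\nu}$ transverse and traceless. Equation~\eqref{conf} gives
\begin{equation}\label{spin2}
-e^{4\sigma}\nabla_a\big(e^{-4\sigma}\nabla_a\psi\big)=m^2\psi .
\end{equation}
This weighted Laplacian has a discrete, non-negative spectrum. Its only zero mode is the constant, which is the 4D graviton.

\subsection{Spin-1 Perturbations}

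Take $\delta G_{\mu a}=e^{-2\sigma}v_a(y)\mathcal{A}_\mu(x)$ with $\partial^\mu\mathcal{A}_\mu=0$. A term $\partial_{(\mu}\mathcal{A}_{\nu)}$ in $\delta G_{\mu\nu}$ can be removed by a shift of $x^\mu$. The $(\mu\nu)$ and $(\mu a)$ equations are
\begin{equation}
\nabla_a(e^{-4\sigma}v_a)=0,\qquad
-e^{4\sigma}\nabla_b\big[e^{-4\sigma}(\nabla_bv_a-\nabla_av_b)\big]=m^2v_a .
\end{equation}
Thus $m^2\int e^{-4\sigma}|v|^2=\int e^{-4\sigma}|\curl v|^2$, and~\eqref{ell} bounds $m^2$ below by a positive constant.

\subsection{Spin-0 Perturbations}

Let $\rho(x)$ be the 4D mode. A coordinate change $\delta x^\mu=\chi(y)\partial^\mu\rho$, $\delta y^a=\chi^a(y)\rho$ removes $\delta G_{\mu a}$ and the $\partial_\mu\partial_\nu\rho$ term of $\delta G_{\mu\nu}$. No division by $m^2$ is needed for this. What remains is
\begin{equation}\label{ansatz}
ds^2=e^{-2\sigma}\big[(1+2\alpha\rho)\,\eta_{\mu\nu}dx^\mu dx^\nu+\gamma+2k\rho\big],\qquad
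\Phi=\phi+\varphi\rho,
\end{equation}
with profiles $\alpha(y)$, $k_{ab}(y)=k_{ba}(y)$ and $\varphi(y)$. The $\partial_\mu\partial_\nu\rho$ part of the $(\mu\nu)$ equation and the $(\mu a)$ equation are the constraints
\begin{align}
2\alpha+\tr k&=0,\label{c1}\\
\nabla_bk_{ba}-4\sigma_bk_{ba}-\nabla_a(3\alpha+\tr k)&=\varphi\cdot\nabla_a\phi .\label{c2}
\end{align}
The second is the Codazzi equation for the slices $x^1=\text{const}$.

The Gauss equation for the same slices shows that the coefficient of $(\partial\rho)^2$ in $\sqrt{-G}R$ is $e^{-4\sigma}\sqrt\gamma\,[(3\alpha+\tr k)^2-3\alpha^2-|k|^2]$, up to a total derivative. Using~\eqref{c1}, the quadratic action is therefore
\begin{equation}
-\frac{M^4}{2}\int d^4x\,\big[\mcn(\partial\rho)^2+Q\rho^2\big],\qquad
\mcn=\int e^{-4\sigma}\big(2\alpha^2+|k|^2+|\varphi|^2\big).
\end{equation}
Here $-Q$ is the second-order term in the expansion of
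\begin{equation}\label{static}
I=\int e^{4A}\Big(2K_g+12|dA|_g^2-|d\Phi|_g^2-2V\Big)\vol_g ,
\end{equation}
the action of $x$-independent fields with metric $e^{2A}\eta+g$.

Pairing the equations of a mode with its conjugate profile gives $m^2\mcn=Q$. For a complex profile, each form is the sum of its values on the real and imaginary parts, and each part obeys the constraints. It is thus enough to prove that $Q\ge m_0^2\mcn$ for all real profiles obeying~\eqref{c1} and~\eqref{c2}.

To do so we move the tangential scalar fluctuation into the metric. Write $\varphi=\xi_a\nabla_a\phi+\nu$ with $\nu$ normal to $\Sigma$, and define
\begin{equation}\label{unitary}
(\mcd\xi)_{ab}=\nabla_b\xi_a-\xi_c\sigma_c\,\delta_{ab},\qquad
E=k-\mcd\xi,\qquad f=\alpha+\xi_a\sigma_a .
\end{equation}
The static perturbations $(\alpha,k,\varphi)$ and $(f,E_{(ab)},\nu)$ differ by the diffeomorphism generated by $\xi$. They give the same $Q$, since $I$ is invariant and is stationary at the background. We keep the antisymmetric part of $E$ as well. It is $\epsilon_{ab}E_{ab}=\curl\xi$, so
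\begin{equation}\label{mean}
\int\epsilon_{ab}E_{ab}=0 .
\end{equation}

Now introduce the two vectors
\begin{equation}\label{XY}
X_a(E,f)=\nabla_af+\sigma_bE_{ba},\qquad
Y_a(E)=\nabla_a\tr E-\nabla_bE_{ba}+\sigma_bE_{ba}.
\end{equation}
Using $\nabla_b\nabla_a\xi_b-\nabla_a\nabla_b\xi_b=K\xi_a$, one finds for any vector field $\xi$ that
\begin{equation}\label{gauge}
X(\mcd\xi,-\xi_a\sigma_a)=-S\xi,\qquad Y(\mcd\xi)=-(K+S)\xi .
\end{equation}
Equation~\eqref{c2} says that $Y(k)+3X(k,\alpha)=-H\xi$. By~\eqref{gauge} and~\eqref{bg1} it reduces to
\begin{equation}\label{constraint}
Y(E)+3X(E,f)=0 .
\end{equation}

\section{Fake supergravity in two extra dimensions}

Let $H_-$ be the smaller eigenvalue of $H_{ab}$. Given a constant $C>0$, set
\begin{equation}\label{split}
K_0=Ce^{3\sigma},\qquad K_1=K-K_0,\qquad \Lambda=H_--K_1 .
\end{equation}
Our stability criterion is as follows.

\begin{quote}\itshape
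Suppose that for some $C>0$ we have $K_1\ge0$ and $\Lambda>0$ everywhere, and
\begin{equation}\label{crit}
\tau\equiv\frac{C\int\Lambda^{-1}}{\int e^{-3\sigma}}<1 .
\end{equation}
Choose the constant $\mu$ in~\eqref{pot} so that
\begin{equation}\label{mu}
\mu^2>\max_{S^2}\frac{4e^{2\sigma}|\Pi|^2}{(1-\tau)\Lambda}.
\end{equation}
Then there is an $m_0>0$ such that every mode except the 4D graviton has $m^2\ge m_0^2$.
\end{quote}

Only the spin-0 sector remains to be treated. We first write $I$ in terms of quantities that vanish on the background. Unlike in five dimensions, this leaves a term of indefinite sign, which we control with a second identity.

\subsection{First-order form of the action}

The idea of completing squares around first-order equations is that of~\cite{DFGK,FNSS}. Here the role of the superpotential is played by a vector,
\begin{equation}
W_a=\nabla_ae^{\sigma},
\end{equation}
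regarded as a fixed function on $\Sigma$. We work with orthonormal frames, as in Nester's approach to positive energy~\cite{Nester}.

Set $\Phi=\phi$ in~\eqref{static}, leaving $A$ and $g$ arbitrary. Let $\hat e^a$ be the coframe of $\gamma$, and let $D$ be the covariant exterior derivative of $\gamma$. Write an orthonormal coframe of $g$ as $e^a=e^{-\sigma}J_{ab}\hat e^b$, so that $\vol_g=e^{-2\sigma}\det J\,\vol_\gamma$. Define $A_a$ and $B_a$ by
\begin{equation}
dA=A_ae^a,\qquad \epsilon_{ab}De^b=B_a\vol_g .
\end{equation}
Explicitly,
\begin{equation}\label{AB}
A_a=e^\sigma(J^{-1})_{ba}\nabla_bA,\qquad
B_a=\frac{e^\sigma}{\det J}\big[(\nabla_a-\sigma_a)\tr J-(\nabla_b-\sigma_b)J_{ba}\big].
\end{equation}
The background has $A=-\sigma$ and $J=1$, and obeys the first-order equations $A_a=B_a=-W_a$. We measure the departure from them by
\begin{equation}
\hat X_a=e^{-\sigma}(A_a+W_a),\qquad \hat Y_a=e^{-\sigma}(B_a+W_a).
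\end{equation}

Cartan's structure equations give $K_g\vol_g=K\vol_\gamma-d(\epsilon_{ab}B_ae^b)$, where the one-form is globally defined. Hence
\begin{equation}\label{id1}
\int 2e^{4A}K_g\vol_g=\int e^{4A}\big(2K\vol_\gamma+8A_aB_a\vol_g\big).
\end{equation}
The terms quadratic in $A_a$ and $B_a$ can be written as
\begin{equation}\label{id2}
12A_aA_a+8A_aB_a=e^{2\sigma}\big(12|\hat X|^2+8\hat X\cdot\hat Y\big)-8(4A_a+B_a)W_a-20|W|^2 .
\end{equation}
Since $DW_a=e^\sigma S_{ab}\hat e^b$, Stokes' theorem for $e^{4A}\epsilon_{ab}W_ae^b$ gives
\begin{equation}\label{id3}
\int e^{4A}(4A_a+B_a)W_a\vol_g=-\int e^{4A}\tr(SJ^{-1})\det J\,\vol_\gamma .
\end{equation}
Finally, equation~\eqref{bg2} says that $20|W|^2+2V_0=4e^{2\sigma}\tr S$.

After these substitutions, the terms of $I$ that do not contain $\hat X$ are $e^{4A}\det J\,\vol_\gamma$ times
\[
2K\det J^{-1}+8\tr(SJ^{-1})-\tr(J^{-T}HJ^{-1})-4\tr S .
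\]
This is a quadratic polynomial in $1-J^{-1}$, and its constant and linear terms vanish by~\eqref{bg1}. We obtain the exact identity
\begin{equation}\label{exact}
I=\int e^{4A}\det J\,\Big[12|\hat X|^2+8\hat X\cdot\hat Y-U(1-J^{-1})\Big],
\end{equation}
where
\begin{equation}
U(E)=\tr(E^THE)-2K\det E .
\end{equation}

Now put $J=1+E$ and $A=-\sigma+f$. By~\eqref{AB}, the linear parts of $\hat X$ and $\hat Y$ are the vectors $X$ and $Y$ of~\eqref{XY}. Restoring $\nu$ adds to $-I$ the term
\[
\int e^{4A}\Big[2\big(e^{2\sigma}\delta^{ab}-g^{ab}\big)\Pi_{ab}\cdot\nu+|d\nu|_g^2+\mu^2|\nu|^2\Big]\vol_g ,
\]
where we used $\nabla_a\phi\cdot\nabla_b\nu=-\Pi_{ab}\cdot\nu$. So $Q=Q_0+Q_\nu$, with
\begin{align}
Q_0&=\int e^{-4\sigma}\big[-12|X|^2-8X\cdot Y+U(E)\big],\label{Q0}\\
Q_\nu&=\int e^{-4\sigma}\big[4E_{ab}\Pi_{ab}\cdot\nu+|\nabla\nu|^2+\mu^2e^{-2\sigma}|\nu|^2\big].
\end{align}
On the constraint~\eqref{constraint} the derivative terms of $Q_0$ become a square:
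\begin{equation}\label{Q0c}
Q_0=\int e^{-4\sigma}\Big[\tfrac43|Y|^2+\tr(E^THE)-2K\det E\Big].
\end{equation}

\subsection{Absence of tachyons}

The determinant in~\eqref{Q0c} has no definite sign. We treat the two parts of $K=K_0+K_1$ separately. Since $2\det E\le|E|^2$ and $K_1\ge0$,
\begin{equation}\label{pointwise}
\tr(E^THE)-2K_1\det E\ge\Lambda|E|^2 .
\end{equation}

The part $K_0\propto e^{3\sigma}$ has the form that $K$ takes in the AdS soliton. For this power the determinant can be integrated by parts, much as in Blaschke's proof of the infinitesimal rigidity of convex surfaces. Let $\langle E,E'\rangle=\tr E\,\tr E'-\tr(EE')$, so that $\langle E,E\rangle=2\det E$. For any vector field $\zeta$,
\begin{equation}\label{parts}
\int e^{-\sigma}\langle E,\mcd\zeta\rangle
=\int e^{-\sigma}\big[\tr E\,(\nabla_a-\sigma_a)\zeta_a-E_{ba}\nabla_b\zeta_a\big]
=-\int e^{-\sigma}\zeta\cdot Y(E).
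\end{equation}
Put $\tilde E=E-\mcd\zeta$. Applying~\eqref{parts} to both $E$ and $\mcd\zeta$, and using~\eqref{gauge}, gives
\[
-\int 2e^{-\sigma}\det E=\int e^{-\sigma}\big[2\zeta\cdot Y+\zeta\cdot(K+S)\zeta-2\det\tilde E\big],
\]
with $Y=Y(E)$. We have $e^{-4\sigma}K_0=Ce^{-\sigma}$ and $K+S-\frac34K_0=\frac14(H+3K_1)$. Completing the square in $Y$ then yields
\begin{multline}\label{second}
\int e^{-4\sigma}\Big[\tfrac43|Y|^2-2K_0\det E\Big]\\
=\int e^{-4\sigma}\Big[\tfrac43\big|Y+\tfrac34K_0\zeta\big|^2+\tfrac14K_0\,\zeta\cdot(H+3K_1)\zeta\Big]
-2C\int e^{-\sigma}\det\tilde E .
\end{multline}
The first integral on the right is non-negative.

We now choose $\zeta$ so that $\tilde E$ is symmetric with trace $2te^{-\sigma}$, for a constant $t$. This requires
\begin{equation}
\curl\zeta=-\epsilon_{ab}E_{ab},\qquad
\nabla_a(e^{-2\sigma}\zeta_a)=e^{-2\sigma}\tr E-2te^{-3\sigma}.
\end{equation}
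The first equation has a solution because of~\eqref{mean}. The second is then solved by adding a gradient to $\zeta$, provided that we take $2t\int e^{-3\sigma}=\int e^{-2\sigma}\tr E$.

Since $\tilde E$ is symmetric, $\det\tilde E\le t^2e^{-2\sigma}$. The Cauchy-Schwarz inequality and $(\tr E)^2\le2|E|^2$ give
\begin{equation}\label{CS}
2C\int e^{-\sigma}\det\tilde E
\le\frac{C\big(\int e^{-2\sigma}\tr E\big)^2}{2\int e^{-3\sigma}}
\le\tau\int e^{-4\sigma}\Lambda|E|^2 .
\end{equation}
Combining~\eqref{Q0c}, \eqref{pointwise}, \eqref{second} and~\eqref{CS}, we find
\begin{equation}
Q_0\ge(1-\tau)\int e^{-4\sigma}\Lambda|E|^2 .
\end{equation}
Condition~\eqref{mu} says that $(1-\tau)\Lambda|E|^2-4|\Pi||E||\nu|+\mu^2e^{-2\sigma}|\nu|^2$ is positive definite at each point. As the sphere is compact, there is a $\delta>0$ with
\begin{equation}\label{coercive}
Q\ge\delta\big(\|E\|^2+\|\nu\|^2\big)
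\end{equation}
whenever~\eqref{mean} and~\eqref{constraint} hold. In particular there are no tachyons.

\subsection{Zero modes and the mass gap}

Call a quantity controlled if its squared $L^2$ norm is at most a constant times $Q$, with the constant depending only on the background. By~\eqref{coercive}, $E$ and $\nu$ are controlled. Then so is $Y$, by~\eqref{Q0c} and the form of $Q_\nu$, and so is $\nabla_af=-\frac13Y_a-\sigma_bE_{ba}$.

In the variables~\eqref{unitary}, the constraint~\eqref{c1} reads
\begin{equation}\label{divxi}
\nabla_a(e^{-4\sigma}\xi_a)=-e^{-4\sigma}(\tr E+2f).
\end{equation}
Its integral fixes the weighted mean of $f$ in terms of $E$, so $f$ is controlled by the Poincar\'e inequality. Equation~\eqref{divxi}, the relation $\curl\xi=\epsilon_{ab}E_{ab}$ and the estimate~\eqref{ell} now control $\xi$ and $\nabla\xi$. Hence $\alpha$, $k$ and $\varphi$ are controlled. This is the inequality $Q\ge m_0^2\mcn$, and the criterion is proved.

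The same estimate excludes moduli that are exactly independent of $x$, for which the constraints are not field equations. Suppose that $(f,E,\nu)$, with $E$ symmetric, solves the static linearised equations, so that $Q=0$. Varying $f$ in~\eqref{Q0} shows that $e^{-4\sigma}(Y_a+3X_a)$ has no divergence, so on $S^2$ it equals $\epsilon_{ba}\nabla_b\chi$ for some function $\chi$. Adding $e^{4\sigma}\chi\epsilon_{ab}$ to $E_{ab}$ leaves the metric perturbation unchanged and enforces~\eqref{constraint}. The additive constant in $\chi$ can be chosen to enforce~\eqref{mean}. Then~\eqref{coercive} gives $E=\nu=0$, and $f$ is a constant, which only rescales $x^\mu$.

\section{Applications}

We apply the criterion to two systems with $N=3$. The first shows that the inequality~\eqref{crit} must be strict. The second proves the result stated in the introduction. We then discuss the hierarchy and the reduction to five dimensions.

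\subsection{Example 1 --- unstable unwarped system}

Let $\sigma=0$, let $\gamma$ be the unit round metric, and let $\Sigma$ be the unit sphere in $\mathbb{R}^3$. For any $0<C\le1$ we have $K_1\ge0$, $\Lambda=C$ and $\tau=1$.

The rotationally invariant perturbations $k_{ab}=s\delta_{ab}$, $\alpha=-s$, $\varphi=v\phi$, with $s$ and $v$ constant, form a closed sector. In it
\begin{equation}
\mcn=4\pi(4s^2+v^2),\qquad Q=4\pi\big[(\mu^2+2)v^2-8sv\big].
\end{equation}
The masses obey $m^2(m^2-\mu^2-2)=4$, so there is a tachyon for every $\mu$. As $\mu\to\infty$ it becomes the massless radius of the sigma-model solution~\cite{OP,GZ}.

\subsection{Example 2 --- stable warped system}

Take any $L>0$ and $1\le p\le\frac43$, and set $q=3p+2$ and $\kappa=q\tanh qL$. For $-L\le u\le L$, and $\theta$ of period $2\pi$, consider
\begin{equation}\label{metric}
\begin{gathered}
ds^2=e^{-2pu}\eta_{\mu\nu}dx^\mu dx^\nu+e^{-2(p-1)u}g_0,\\
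g_0=\frac{du^2}{P}+\frac{4P}{\kappa^2}\,d\theta^2,\qquad
P(u)=1-\frac{\cosh qu}{\cosh qL}.
\end{gathered}
\end{equation}
The zeros of $P$ are simple, with $P'(\pm L)=\mp\kappa$. Both ends therefore close without a conical defect, so $g_0$ is a smooth metric on $S^2$ and $u$ is a smooth function on it. We have $\sigma=pu$ and $\gamma=e^{2u}g_0$. The ratio of the extreme warp factors is $e^{2pL}$, which takes every value greater than one.

For $p=1$ and large $L$ the geometry is a long $AdS_5\times S^1$ throat, of the kind found in~\cite{Gregory}. A smooth cap stands in place of each RS brane.

The metric $g_0$ has curvature $-P''/2$, and in it the Hessian of $u$ is $\frac12P'g_0$. With $\beta=q/(4\cosh qL)$, the conformal change to $\gamma$ gives
\begin{equation}\label{Kex}
e^{2u}K=-\tfrac12P''-P'=\beta\big[(3p+4)e^{qu}+3p\,e^{-qu}\big].
\end{equation}
Equation~\eqref{bg1} becomes $H=H_1\,du^2/P+4H_2P\,d\theta^2/\kappa^2$, where
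\begin{equation}\label{Hex}
\begin{gathered}
H_1=H_0+4p(p-1)P,\qquad H_2=H_0+4pP,\\
H_0=-\tfrac12P''+(2p-1)P'=\beta\big[(4-p)e^{qu}+7p\,e^{-qu}\big].
\end{gathered}
\end{equation}
Thus $H$ is positive definite and $H_-=e^{-2u}H_1$.

To check the criterion, choose $C=(3p+4)\beta$. Since $q-2=3p$, the first term of~\eqref{Kex} is exactly $e^{2u}K_0$. Hence $K_1>0$ and
\begin{equation}\label{Lam}
e^{2u}\Lambda=\beta T(u)+4p(p-1)P>0,\qquad T(u)=(4-p)e^{qu}+4p\,e^{-qu}.
\end{equation}
The area element of $\gamma$ is $(2/\kappa)e^{2u}du\,d\theta$, and $T-(3p+4)e^{qu}=-8p\sinh qu$. Using $e^{2u}\Lambda\ge\beta T$ and then pairing $u$ with $-u$, we get
\begin{align}
\int\Big(e^{-3\sigma}-\frac{C}{\Lambda}\Big)
&\ge-\frac{32\pi p}{\kappa}\int_{-L}^{L}\frac{e^{(2-3p)u}\sinh qu}{T(u)}\,du\nonumber\\
&=\frac{64\pi p}{\kappa}\int_0^L\frac{\sinh qu\,\big[(4-p)\sinh6pu-4p\sinh4u\big]}{T(u)\,T(-u)}\,du .
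\end{align}
For $u>0$ we have $\sinh6pu>\frac32p\sinh4u$, and $\frac32(4-p)\ge4$ because $p\le\frac43$. The integrand is positive, so $\tau<1$ for every $L$.

It remains to show that three scalars suffice. The surface of revolution
\begin{equation}\label{embed}
\phi_1+i\phi_2=\frac2\kappa\sqrt{PH_2}\;e^{i\theta},\qquad
\phi_3'(u)^2=\frac1P\left[H_1-\frac{\big((PH_2)'\big)^2}{\kappa^2H_2}\right]
\end{equation}
has induced metric $H$, provided that the last expression is positive. Now $(PH_2)'=P'H_0+P(H_0'+8pP')$, and
\[
H_0'+8pP'=\beta\big[\big(q(4-p)-16p\big)e^{qu}-(7q-16)p\,e^{-qu}\big].
\]
Since $8p\le q(4-p)$, comparing coefficients with~\eqref{Hex} gives $|H_0'+8pP'|\le qH_0$. We also have
\[
|P'|+qP=q\Big(1-\frac{e^{-q|u|}}{\cosh qL}\Big)\le\kappa .
\]
Together these give $|(PH_2)'|\le\kappa H_0$, and so
\begin{equation}\label{phi3}
\phi_3'^2\ge\frac1P\Big(H_1-\frac{H_0^2}{H_2}\Big)=4p(p-1)+\frac{4pH_0}{H_2}>0 .
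\end{equation}
The bracket in~\eqref{embed} vanishes at $u=\pm L$, where $P$ has simple zeros. Hence $\phi_3'^2$ is analytic and positive on the closed interval, and $\phi_3$ is smooth and strictly monotonic in $u$. The function $\sqrt P\,e^{i\theta}$ is smooth at both poles, so $\phi$ is a smooth embedding of $S^2$ in $\mathbb{R}^3$.

With the potential~\eqref{pot} and any $\mu$ obeying~\eqref{mu}, this proves the result stated in the introduction.

The inequalities of the criterion are all strict in this example. Every pair $(\gamma,\sigma)$ sufficiently $C^2$-close to it therefore also gives a stable model, for some $N$, even if it has no isometry. Setting $\nu=0$ throughout shows that the two-field sigma model with target $(S^2,H)$ and potential $V_0$ is stable as well.

\subsection{Application to the hierarchy problem}

In Example 2 the 4D Planck mass is given by $M_{\rm Pl}^2=M^4\int e^{-4\sigma}$, which grows like $e^{(4p-2)L}$. A trial function for~\eqref{spin2} supported in $L-1\le u\le L$, with its mean subtracted, shows that the first massive graviton has $m_{\rm KK}^2=O(e^{-2L})$. So $m_{\rm KK}/M_{\rm Pl}=O(e^{-2pL})$ at fixed $M$.

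The choice $p=1+1/L$, with $L\ge3$, achieves this without exponentially large or small numbers in the potential~\eqref{pot}. The factor $e^{-2(p-1)u}$ then lies between $e^{-2}$ and $e^2$, and each derivative of $P$ is bounded uniformly in $L$. The 6D curvature is thus bounded uniformly, and the diameter of the sphere is $O(L)$. The rescaling $\gamma\to\ell^2\gamma$, $V\to V/\ell^2$ makes the curvature as small as desired in units of $M$.

Moreover $H_1$, $H_2$, $e^{2u}\Lambda$ and $\phi_3'^2$ are all at least $4/L$, by~\eqref{Hex}, \eqref{Lam} and~\eqref{phi3}. The numerator of $\tau$ stays bounded as $L\to\infty$ while its denominator diverges, so $\tau\to0$. It follows that the curvature of $\Sigma$, the coefficients in~\eqref{pot}, their derivatives along $\Sigma$, and the bound~\eqref{mu} grow at most like powers of $L$. The hierarchy is $e^{2L+2}$, which exceeds $10^{16}$ for $L=18$. We have not estimated how the gap $m_0$ depends on $L$.

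\subsection{Application to domain-wall soft-wall models}

In Example 2 we may take $V$ to be invariant under $O(2)$ acting on $(\Phi_1,\Phi_2)$. The fields invariant under the combined action of this group on $\Phi$ and on $\theta$ form a consistent truncation,
\begin{equation}
ds^2=e^{-2\omega/3}ds_5^2+e^{2\omega}d\theta^2,\qquad \Phi_1+i\Phi_2=re^{i\theta}.
\end{equation}
Its Lagrangian is proportional to
\begin{equation}
R_5-\tfrac43(\partial\omega)^2-(\partial r)^2-(\partial\Phi_3)^2
-e^{-2\omega/3}\big(2V+r^2e^{-2\omega}\big).
\end{equation}
This is a 5D model of the class studied in~\cite{G10}, with three scalars and no brane terms.

On our background the 5D warp factor is $e^{\omega/3-\sigma}$. It vanishes like $|y-y_s|^{1/4}$ at each end $y_s$ of a finite interval of proper distance $y$, and the dilaton $\omega$ diverges there. Its logarithm is strictly concave by the 5D Einstein equations, so it has a single maximum. The configuration is thus a domain wall between two soft walls.

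The exponent $\frac14$ is the limiting value, usually excluded in five dimensions because a surface term fails to vanish at the singularity~\cite{CGQ,GP}. Here each singularity is a regular point of the 6D space, and smoothness at that point supplies the boundary conditions. The 5D modes obeying them are among those covered by our criterion. The model therefore has no tachyons and no scalar zero modes on the full interval, with no parity imposed on the background or on its perturbations.

\end{document}
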